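# Global bifurcations of a limit cycle of arbitrary multiplicity: a sharp criterion for structural stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vector fields on $S^2$ whose only non-hyperbolic element is a limit cycle of finite multiplicity $m$, and their generic unfoldings with any number of parameters. Such an unfolding is structurally unstable if and only if $m\ge4$ is even and the separatrices winding onto the cycle are synchronized. We classify all the stable unfoldings. In the unstable case, continuum many equivalence classes occur near every unfolding, although one class is dense. This gives an open set of structurally unstable four-parameter families with no polycycles and only hyperbolic singular points.

## 1. Introduction

### 1.1. Known results

When a semistable cycle disappears, the separatrices that wound onto it from opposite sides form the sparkling saddle connections of Malta and Palis [MP]. Goncharuk, Ilyashenko and Solodovnikov [GIS] classified the resulting bifurcations and proved their structural stability under three assumptions: the cycle has multiplicity two, there is one parameter, and the separatrices are non-synchronized. Together with [IS, St], this settled generic one-parameter families.

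Dorovskiy [D] recently proved stability for two-parameter families having a parabolic cycle and a homoclinic curve of a saddle-node. He also assumes multiplicity two and non-synchronization. General reduction theorems for multiparameter families appear in [GI, BI].

Arnold [AAIS] conjectured that generic finite-parameter families on $S^2$ are structurally stable. Ilyashenko, Kudryashov and Schurov [IKS] disproved this with three parameters; see also [GKS, GK]. These counterexamples involve polycycles and are detected by numerical invariants.

We remove all three assumptions of [GIS] and determine exactly when stability survives. Where it fails, the mechanism is different from that of the counterexamples above.

### 1.2. Definitions

All fields and families are $C^\infty$, and homeomorphisms of $S^2$ preserve orientation. A $k$-parameter family $V=\{v_\lambda\}$ has a closed ball in $\mathbb R^k$ as its base. Families carry the $C^\infty$ topology. The germ $(V,0)$ is an *unfolding* of $v_0$.

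Two germs are *weakly equivalent* if there are a germ of a homeomorphism $h$ of the bases and, for each $\lambda$, an orbital topological equivalence $H_\lambda$ from $v_\lambda$ to $\tilde v_{h(\lambda)}$.

The equivalence is *tracked* if $H_\lambda$ sends the continuation of each hyperbolic singular point, hyperbolic cycle and saddle separatrix of $v_0$ to the continuation of its $H_0$-image. This is a version of the Sep-tracking of [GKS, GK]. We use it in place of the sing-equivalence of [GIS], which was introduced to ensure such tracking. Continuity of $H_\lambda$ in $\lambda$ is not required.

The germ $(V,0)$ is *structurally stable* if, for every neighbourhood $O$ of $0$, each family $W$ close enough to $V$ has a point $\lambda'\in O$ with $(W,\lambda')$ weakly equivalent to $(V,0)$.

For $m\ge2$, let $\mathcal L_m$ be the class of fields such that:

- there is one cycle $\gamma$ of multiplicity exactly $m$;
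- all other cycles and all singular points are hyperbolic;
- there are no saddle connections, including loops.

Thus $\mathcal L_2$ is the class $PC$ of [GIS].

**Phases.** Let $P(x)=x+f(x)$ be the Poincaré map of $\gamma=\{x=0\}$. For even $m$, orient the section so that $f\ge0$. Choose one point on each separatrix that winds onto $\gamma$ in forward or backward time, so that
$$a_1<\dots<a_K<P(a_1)<0<b_1<\dots<b_M<P(b_1).\tag{1}$$
The *phases* $\alpha_i,\beta_j$ are defined, up to two additive constants, by
$$\alpha_i-\alpha_{i'}=\lim_{l\to\infty}\int_{P^la_{i'}}^{P^la_i}\frac{dx}{f},\qquad 
\beta_j-\beta_{j'}=\lim_{l\to\infty}\int_{P^{-l}b_{j'}}^{P^{-l}b_j}\frac{dx}{f}.\tag{2}$$
These limits exist by Lemma 2. They do not depend on the coordinate $x$, since a coordinate change multiplies the integrand by $1+o(1)$. For $m=2$ the phases are the characteristic sets of [GIS].

The *pattern* of the field is the cyclic order, with coincidences, of the labelled points $\alpha_i-\beta_j\in\mathbb R/\mathbb Z$. Two fields of $\mathcal L_m$ have the *same type* if there is an orbital equivalence between them which, for even $m$, preserves the pattern.

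For $\xi=(i,j,n)$ with $n\in\mathbb Z$, put
$$d_\xi=\alpha_i-\beta_j+n.$$
A *synchronization* is an equality $d_\xi=d_{\xi'}$ with $\xi\ne\xi'$, taken up to exchanging $\xi,\xi'$ and shifting $n,n'$ simultaneously. The field is *synchronized* if it has one.

To a synchronization we attach the affine function $\ell=d_\xi-d_{\xi'}$ of the phases. Necessarily $i\ne i'$ and $j\ne j'$, so distinct synchronizations have non-proportional linear parts. Let $r$ be the dimension of the span of these linear parts. For odd $m$, put $r=0$.

**Genericity.** Let $V$ unfold $v_0\in\mathcal L_m$. By the Malgrange preparation theorem, after a $\lambda$-dependent translation of $x$,
$$f(x,\lambda)=q(x,\lambda)\,p_c(x),\qquad p_c=x^m+c_{m-2}x^{m-2}+\dots+c_0,\tag{3}$$
where $q\ne0$, $c=c(\lambda)$ and $c(0)=0$.

Call $V$ *regular* if $c$ is a submersion at $0$. We then use coordinates $\lambda=(c,\nu)$. Near $0$, the fields of class $\mathcal L_m$ correspond to the submanifold $N=\{c=0\}$. By Lemma 2 the phases are smooth functions on $N$.

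Call $V$ *transversal* if it is regular and the differentials at $0$ of the functions $\ell|_N$ span a space of dimension $r$. This is the usual genericity assumption: the $m-1+r$ degeneracies of $v_0$ are unfolded independently. For $m=2$ and $r=0$ it is the assumption of [GIS].

Transversal unfoldings of $v_0$ exist exactly when $k\ge m-1+r$. Indeed, the jet of $P$ and the points $a_i,b_j$ can be moved independently by perturbations in disjoint flow boxes.

### 1.3. New results

**Theorem A.** *A transversal unfolding of $v_0\in\mathcal L_m$, with any number of parameters, is structurally unstable if and only if $m\ge4$ is even and $v_0$ is synchronized.*

**Theorem B.** *Two structurally stable transversal $k$-parameter unfoldings, of $v_0\in\mathcal L_m$ and $\tilde v_0\in\mathcal L_{\tilde m}$, admit a tracked equivalence if and only if $m=\tilde m$ and $v_0,\tilde v_0$ have the same type.*

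**Theorem C.** *Let $m\ge4$ be even, let $v\in\mathcal L_m$ be synchronized, and let $k\ge m-1+r$. Let $\mathcal G$ be the space of $k$-parameter families whose germ at $0$ is a transversal unfolding of a field of the same type as $v$.*

1. *Every nonempty open subset of $\mathcal G$ contains continuum many families with pairwise weakly inequivalent germs at $0$.*
2. *One tracked equivalence class is dense in $\mathcal G$. In particular, every continuous numerical invariant on $\mathcal G$ is constant.*

**Corollary D.** *There is a nonempty open set of four-parameter families in which no family is weakly equivalent to all nearby families, although all their fields have only hyperbolic singular points and no polycycles.*

The case treated in [GIS] is $m=2$, $k=1$, $r=0$. Theorems A and B settle two classes in the two-parameter problem posed there: triple cycles and synchronized parabolic cycles. By Theorem A, four is the least number of parameters for which a transversal unfolding of a field in $\bigcup_m\mathcal L_m$ can be unstable.

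The source of instability is the following. A cycle of even multiplicity at least four can split into two semistable cycles. The transition map between their time coordinates can be changed by a perturbation that is flat along $N$. Roussarie [R] found functional moduli for unfoldings of multiple fixed points under equivalences that are continuous in the parameter. We show that synchronization makes the transition map visible even to weak equivalence.

## 2. Time coordinates

In Sections 2 and 3, $m$ is even and $V$ is regular. We work on a small interval $I=[-R,R]$ with $\lambda$ small. The points $a_i(\lambda),b_j(\lambda)$ depend smoothly on $\lambda$. We may replace them all by $P^La_i$ and $P^{-L}b_j$, since this only shifts the index $n$.

The first lemma is an approximate, parametric form of Takens' embedding theorem [T].

**Lemma 1.** *There is a smooth function $g(x,\lambda)>0$, equal to $1$ where $f=f_x=0$, such that the flow $\Phi^t$ of $\dot x=X:=f/g$ satisfies*
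$$P(x)=\Phi^{1+e(x,\lambda)}(x).\tag{4}$$
*Here $e$ is smooth and smoothly divisible by every power of $f$.*

*Proof.* Extend the germ of $f$ to all $x\in\mathbb R$ with $|f_x|\le1/2$. Then $f(x+sf(x))=f(x)\kappa(x,s)$ for $0\le s\le1$, where
$$\kappa=1+s\int_0^1f_x(x+stf(x))\,dt\in[\tfrac12,\tfrac32].$$
Define an operator on smooth functions by
$$\mathcal Tg(x)=\int_0^1\frac{g(x+sf(x))}{\kappa(x,s)}\,ds.$$
Where $f\ne0$, we have $\mathcal Tg(x)=\int_x^{P(x)}g/f$. Moreover,
$$\mathcal T(f^ju)\equiv f^ju\int_0^1\kappa^{j-1}ds\pmod{f^{j+1}},$$
and the last integral is positive. So we can choose $u_0,u_1,\dots$ successively with $\mathcal T(\sum_{j<J}f^ju_j)\equiv1\pmod{f^J}$ for all $J$.

By Borel's lemma there is a smooth $G(z,x,\lambda)$ with Taylor series $\sum u_jz^j$ at $z=0$. Put $g=G(f,x,\lambda)$ and $e=\mathcal Tg-1$. Since $\mathcal T$ preserves divisibility by $f^J$, every $f^J$ divides $e$. Where $f=f_x=0$, we have $\kappa=1$ and $g=u_0=1$.

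Where $f\ne0$, formula (4) follows from $\int_x^{P(x)}dx/X=1+e$. Where $f=0$ it is trivial. ∎

We also need an orbit estimate. Let $x_l=P^l(x)$ be an orbit segment in $I$ with $f>0$, and suppose $f(x_l)\le Af(x_s)$ whenever $s\le l$. Then, uniformly over such segments,
$$f(x_l)\le\frac{C}{l+1},\quad\text{and each derivative of $x_l$ in $(x,\lambda)$ is bounded by a polynomial in $l$.}\tag{5}$$
The first bound follows from $\sum f(x_s)\le C$, a telescoping sum. Next,
$$P'(x)=\frac{f(Px)}{f(x)}\bigl(1+O(f(x))\bigr),$$
so $(P^{l-s})'(x_s)$ is comparable to $f(x_l)/f(x_s)$ and is bounded. Any derivative $y_l$ of $x_l$ satisfies $y_{l+1}=P'(x_l)y_l+E_l$, where $E_l$ is a polynomial with bounded coefficients in derivatives of lower order. Induction on the order proves (5). The same argument applies to backward orbits.

**Lemma 2.** *For $\lambda=(0,\nu)\in N$, the functions*
$$\varphi^-(x)=\int_{-R}^x\frac{dx}X+\sum_{l\ge0}e(P^lx)\quad(x<0),\qquad
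\varphi^+(x)=\int_R^x\frac{dx}X-\sum_{l\ge1}e(P^{-l}x)\quad(x>0)\tag{6}$$
*are smooth in $(x,\nu)$. They satisfy $\varphi^\pm\circ P=\varphi^\pm+1$ and $\partial_x\varphi^\pm>0$. The numbers $\alpha_i=\varphi^-(a_i)$ and $\beta_j=\varphi^+(b_j)$ satisfy (2).*

*Proof.* On $N$ we have $f=qx^m$, so (5) applies. Every derivative of $e$ is $O(f^J)$ for all $J$. Hence the series converge uniformly with all derivatives.

The functional equation follows from (4). Near $x=0$ we have $\partial_x\varphi^\pm=1/X+O(1)>0$, and the functional equation extends positivity to all $x$. Finally, the sums in (6) tend to $0$ and $g\to1$ as $x\to0$. This gives (2). ∎

## 3. Saddle connections

Choose transversal loops $C^\pm$ bounding a thin annulus around $\gamma$, and let $\Delta^\pm$ be the complementary discs. On these discs $v_0$ is Morse–Smale. So for small $\lambda$, every saddle connection runs from $\Delta^-$ to $\Delta^+$ and is given by an equation $P^na_i=b_j$.

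Put $\mu=\min_xp_c(x)$ and $y=(c_1,\dots,c_{m-2},\nu)$. Since $\mu-c_0$ is a continuous function of $y$, the pair $(\mu,y)$ is a topological chart. The annulus contains no cycle exactly on $D=\{\mu>0\}$. On $D$ define
$$\tau(\lambda)=\int_I\frac{dx}X,\qquad s_\xi(\lambda)=\operatorname{sign}(P^na_i-b_j).$$
By convention, $s_\xi=-1$ for $n\le0$, and $s_\xi=1$ once the orbit has passed $b_j$.

**Lemma 3.** *There is $\eta(c)$, tending to $0$ as $c\to0$, such that for all $\xi$ and all small $\lambda=(c,\nu)\in D$,*
$$s_\xi\ge0\ \Rightarrow\ d_\xi(\nu)-\tau\ge-\eta(c),\qquad 
s_\xi\le0\ \Rightarrow\ d_\xi(\nu)-\tau\le\eta(c).$$

*Proof.* Let $x_l=P^la_i$, and suppose $z=x_n\in[P^{-1}b_j,Pb_j]$. By (4),
$$\tau+\int_R^z\frac{dx}X-\int_{-R}^{a_i}\frac{dx}X=n+\sum_{l=0}^{n-1}e(x_l).\tag{7}$$
Fix $L$ and let $c\to0$. The two displayed integrals, the first $L$ terms of the sum, and its last $L$ terms (as functions of $z$) converge uniformly to the corresponding expressions in (6). The remaining terms total at most
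$$C\sum_{L\le l<n-L}f(x_l)=C(P^{-L}z-P^La_i).$$
The upper limit of this quantity tends to $0$ as $L\to\infty$. Hence, uniformly in $z$ and $\nu$,
$$d_\xi(\nu)-\tau=\varphi^+(z)-\varphi^+(b_j)+o(1).\tag{8}$$
Apply (8) to the first $n$ with $x_n\ge b_j$ and to the last $n$ with $x_n\le b_j$. Monotonicity of $\varphi^+$ gives the lemma. ∎

**Lemma 4.** *For any choice of the complementary coordinates $\nu$, there is a box $|\mu|\le\mu_0$, $y\in Y$ around $0$ with the following property. For all large $n$ there are continuous functions $\mu_\xi:Y\to(0,\mu_0)$, tending uniformly to $0$ as $n\to\infty$, such that*
$$s_\xi=\operatorname{sign}(\mu-\mu_\xi(y))\qquad\text{for }\mu>0.$$

We call the graph of $\mu_\xi$ the *sheet* $\xi$.

*Proof.* Near $(x,\lambda)=(0,0)$ we have $\partial_{c_0}P\ge\text{const}>0$. At $\lambda=0$ we have $0<P'\le1$ for small $x<0$. The recursion
$$\partial_{c_0}x_{l+1}=P'(x_l)\,\partial_{c_0}x_l+\partial_{c_0}P(x_l)$$
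therefore gives $\partial_{c_0}(P^La_i)>0$ at $\lambda=0$ for large $L$. Similarly $\partial_{c_0}(P^{-L}b_j)<0$. After replacing the points by these iterates, we have in a small box
$$\partial_{c_0}a_i>0,\qquad\partial_{c_0}b_j<0,\qquad\partial_{c_0}P>0\ \text{ on }[a_1,b_M].\tag{9}$$
So $P^na_i-b_j$ has positive $c_0$-derivative at each of its zeros. It is negative at $\mu=0$, where a fixed point blocks the orbit. For any $\delta>0$, we have $s_\xi=1$ on $\delta\le\mu\le\mu_0$ once $n$ is large. Thus there is exactly one zero over each $y$, and it has the stated properties. ∎

The numbers $d_\xi(0)$ form a finite set modulo $1$. By Lemma 3, in a smaller box,
$$d_\xi(0)<d_{\xi'}(0)\ \Longrightarrow\ \mu_\xi>\mu_{\xi'}.\tag{10}$$
Only synchronized sheets can therefore meet. To compare them we need more precision.

Call the germ *exact* if the phases extend from $N$ to smooth functions of $\lambda$ such that
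$$s_\xi(\lambda)=\operatorname{sign}\bigl(d_\xi(\lambda)-\tau(\lambda)\bigr)\quad\text{for all }\xi\text{ and all small }\lambda\in D.\tag{11}$$
Call it *embedded* if Lemma 1 holds with $e=0$ near $(x,\lambda)=(0,0)$.

**Lemma 5.** *Embedded germs are exact. If $m=2$, every regular germ is exact.*

For one parameter, the second statement is derived in [GIS] from the embedding theorem of [IY].

*Proof.* In the embedded case, take $a_i,b_j$ in the region where $e=0$. Put $\alpha_i(\lambda)=\int_{-R}^{a_i}dx/X$ and $\beta_j(\lambda)=\int_R^{b_j}dx/X$. Then (7) gives (11).

Now let $m=2$, so $f=q(x^2+c)$. Take a smooth $\chi$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. For $c>0$ put
$$e^-=e\,\chi(x/\sqrt c),\qquad e^+=e-e^-.$$
The derivatives of the cutoff are bounded by powers of $1/c$. They are supported in $|x|\le\sqrt c$, where $f$ is comparable to $c$. So $e^\pm$ are smooth up to $c=0$, and all their derivatives are $O(f^J)$ for every $J$.

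For $c\ge0$, define $\varphi^\pm$ by (6) with $e$ replaced by $e^\pm$. As long as $x_l\le\sqrt c$, we have $x_l^2+c\le2(x_s^2+c)$ for $s\le l$. Hence (5) applies to all the nonzero terms of $\varphi^-$, and likewise of $\varphi^+$.

Thus, for $x$ bounded away from $0$, the functions $\varphi^\pm$ are smooth up to $c=0$ and agree there with (6). For small $c$ they are increasing in $x$ and satisfy $\varphi^\pm\circ P=\varphi^\pm+1$. Put $\alpha_i=\varphi^-(a_i)$ and $\beta_j=\varphi^+(b_j)$, and extend these functions smoothly to $c<0$.

The sum in (7) equals
$$\sum_{l\ge0}e^-(P^la_i)+\sum_{l\ge1}e^+(P^{-l}z).$$
So $d_\xi(\lambda)-\tau=\varphi^+(z)-\varphi^+(b_j)$, with no error term. For the first $n$ with $z\ge b_j$, this number lies in $[0,1)$ and vanishes exactly when $z=b_j$. This proves (11). ∎

## 4. Classification and stability

We use two published facts about a Morse–Smale field on a closed disc, transversal to the boundary.

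- **Stability** [AP, P]. The field is orbitally equivalent to every $C^1$-close field, by a homeomorphism of the disc close to the identity.
- **Flexibility** [GIS, lemma on flexibility of automorphisms]. Suppose an orientation-preserving homeomorphism of the boundary fixes the points lying on separatrices. Then it extends to an orbital automorphism that is the identity on singular points and cycles.

Let $V,\tilde V$ unfold fields of $\mathcal L_m$, where $m$ now has either parity. Let $H_0$ be an orbital equivalence from $v_0$ to $\tilde v_0$. Orient the sections so that $H_0$ respects the sides of the cycles. For even $m$, transport the numbering of the separatrices by $H_0$. Since $H_0$ preserves their cyclic order, we may assume (1) for both fields.

The following gluing argument is adapted from [GIS].

**Lemma 6.** *Let $\lambda,\tilde\lambda$ be small, and assume one of the following:*

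*(a) $c(\lambda)=\tilde c(\tilde\lambda)$, and $p_c$ has a real root;*

*(b) neither annulus contains a cycle, and $s_\xi(\lambda)=\tilde s_\xi(\tilde\lambda)$ for all $\xi$.*

*Then there is an orbital equivalence from $v_\lambda$ to $\tilde v_{\tilde\lambda}$ that has the tracking property relative to $H_0$.*

*Proof.* Sliding $H_0$ along orbits, we may assume $H_0(C^\pm)=\tilde C^\pm$. Stability gives equivalences $H^\pm:\Delta^\pm\to\tilde\Delta^\pm$ with the tracking property. It remains to fill in the annulus.

(a) Rescale time so that the angular coordinate on each annulus has speed one. The Poincaré maps have the same fixed points, and their displacements have the same signs. So they are conjugate between the extreme fixed points. Suspend this conjugacy.

Two collars remain, each between a boundary loop and an extreme cycle. Suppose the cycle attracts in the collar; the other case is symmetric. Parametrize the collar by the entry angle $z$ and the time $t\ge0$. Extend the boundary map, with lift $G$, by
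$$(z,t)\mapsto\bigl(G(z),\ t-\chi(t)(G(z)-z)\bigr).$$
Here $\chi$ increases from $\chi(0)=0$ to the constant $1$, slowly enough to keep the map increasing in $t$. Near the cycle this map preserves the angle $z+t$. So it matches the suspension continuously.

(b) Both annular flows are products. Equality of the signs implies that the $K+M$ labelled separatrices cross the two annuli in the same cyclic order, with the same coincidences. Choose an orientation-preserving homeomorphism $C^-\to\tilde C^-$ matching them, and extend it along orbits. On $C^\pm$ it agrees with $H^\pm$ at the separatrices of the saddles in $\Delta^\pm$. By flexibility we can correct $H^\pm$ to agree with it on all of $C^\pm$. ∎

**Proposition 7.** *Let $V,\tilde V$ be transversal $k$-parameter unfoldings of fields of the same type. If $r=0$, or if both germs are exact, they admit a tracked equivalence.*

*Proof.* For odd $m$, let $h$ be the identity in the coordinates $(c,\nu)$, and apply Lemma 6(a). If $m$ is even and $KM=0$, the same $h$ works by both parts of Lemma 6. So let $m$ be even and $KM>0$.

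*The numbers $d_\xi(0)$ and $\tilde d_\xi(0)$ are ordered in the same way.* Lift a circle homeomorphism matching the patterns to $F:\mathbb R\to\mathbb R$. Then $F(d_{ij0})=\tilde d_{ij0}+k_{ij}$ with integers $k_{ij}$. For $i<i'$, condition (1) gives $0<d_{i'j0}-d_{ij0}<1$, and the same holds for $\tilde d$. Hence $k_{ij}$ does not depend on $i$. Similarly it does not depend on $j$, which proves the claim.

*The sheets are ordered in the same way.* If $r=0$, this is (10). Otherwise choose $r$ synchronizations with independent linear parts. Let $\sigma_1,\dots,\sigma_r$ be the corresponding functions $\ell$, computed from the extended phases. By transversality we can choose coordinates $(c,\nu)$ with $\nu=(\sigma,\nu')$. Do the same for $\tilde V$, using the same synchronizations.

For any synchronization, $d_{\xi'}(\lambda)-d_\xi(\lambda)$ is now a linear function of $\sigma$, the same in both families. By (11), its sign is the value of $s_{\xi'}$ on the sheet $\xi$, which is the sign of $\mu_\xi-\mu_{\xi'}$. Together with (10), this gives
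$$\operatorname{sign}\bigl(\mu_\xi(y)-\mu_{\xi'}(y)\bigr)=\operatorname{sign}\bigl(\tilde\mu_\xi(y)-\tilde\mu_{\xi'}(y)\bigr).\tag{12}$$

*Construction of $h$.* Keep only the indices $\xi$ for which $d_\xi(0)$ exceeds a large constant. For each $y$, list the values $\mu_\xi(y)$ in decreasing order, with repetitions, as $\mu^1(y)\ge\mu^2(y)\ge\cdots$. These functions are continuous and positive, and they tend uniformly to $0$. Define $\tilde\mu^l$ likewise.

Let $h$ preserve $y$, be the identity for $\mu\le0$, and map $[\mu^{l+1}(y),\mu^l(y)]$ onto $[\tilde\mu^{l+1}(y),\tilde\mu^l(y)]$ by an increasing affine map. By (12), corresponding intervals degenerate simultaneously. So $h$ is a bijection between neighbourhoods of $0$, and it takes each sheet to the sheet with the same index.

On each closed region between consecutive graphs, $h$ is continuous; at a degenerate interval this follows by squeezing. These regions form a locally finite cover in $\mu>0$. Continuity at $\mu=0$ follows from $\mu^l>0$ and the uniform convergence $\tilde\mu^l\to0$. The same arguments apply to $h^{-1}$.

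For the discarded indices, $s_\xi=\tilde s_\xi=-1$ near $0$. Thus $h$ preserves all the signs on $D$, and it preserves $c$ outside $D$. Lemma 6 completes the proof. ∎

**Lemma 8.** *Let $V$ be transversal at $0$. There is a neighbourhood $O_0$ of $0$ such that the following hold for all $W$ close enough to $V$.*

1. *$W$ is transversal at every $\lambda\in O_0$ with $w_\lambda\in\mathcal L_m$.*
2. *There is a point $\lambda_W$ at which $w_{\lambda_W}$ has the same type as $v_0$, and $\lambda_W\to0$ as $W\to V$.*
3. *If $r=1$ and $k=m$, no other point of $O_0$ carries a synchronized field of $\mathcal L_m$.*

*Proof.* The space of families is metrizable. Arguing by contradiction, it suffices to check the assertions near $0$ along a subsequence of any given sequence $W_l\to V$.

We use the standard device of passing a smooth curve through a subsequence [KM]. Fix bump functions $\chi_l(t)$ with disjoint supports and $\chi_l(1/l)=1$. Pass to a subsequence converging so fast that
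$$V+\sum_l\chi_l(t)(W_l-V)$$
is a smooth family with parameters $(\lambda,t)$.

Apply (3) and, for even $m$, Lemma 2 to this family. Extend $r$ independent functions $\ell$ smoothly from $\{c=0\}$ to functions $\sigma_1,\dots,\sigma_r$. The map $(c,\sigma)$ is a submersion in $\lambda$ at the origin, hence nearby. Strict inequalities between the $d_\xi$ persist, so the synchronizations of nearby fields are among those of $v_0$. This proves assertion 1.

The implicit function theorem gives solutions $\lambda(t)\to0$ of $c=\sigma=0$. They are locally unique if $k=m-1+r$. The corresponding fields have the pattern of $v_0$, and they are orbitally equivalent to it, with the right labels, by Lemma 6(a). This proves assertions 2 and 3. ∎

**Proof of stability in Theorem A.** If $r=0$, combine Lemma 8 with Proposition 7. If $m=2$, use also Lemma 5. ∎

Section 5 shows, without using Theorem B, that these are the only stable cases.

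**Proof of Theorem B.** Sufficiency follows from Proposition 7 and Lemma 5.

For necessity, let $n_0$ be the number of hyperbolic cycles of $v_0$. Then $v_0$ has $n_0+1$ cycles, and the largest number of cycles occurring near $\lambda=0$ is $n_0+m$. So $m=\tilde m$.

Let $m$ be even. Then $h(D)=\tilde D$. For $\lambda\in D$, the orbits crossing the annulus are those with $\alpha$-limit set in $\Delta^-$ and $\omega$-limit set in $\Delta^+$. By tracking, $H_\lambda$ induces an orientation-preserving homeomorphism between the circles of such orbits. It therefore preserves the cyclic order of the labelled separatrices.

Fix $(i,j)$. In the coordinates of Proposition 7, let $\lambda_n$ be the point of the sheet $(i,j,n)$ over $y=0$. Then
$$s_{i',j',n+l}(\lambda_n)=\operatorname{sign}\bigl(d_{i'j'l}(0)-d_{ij0}(0)\bigr).$$
At $h(\lambda_n)$ the separatrices $i$ and $j$ also coincide, say $\tilde s_{ij\tilde n}=0$. Equality of the cyclic orders, together with (1), gives
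$$\tilde s_{i',j',\tilde n+l}(h(\lambda_n))=s_{i',j',n+l}(\lambda_n).$$
Let $n\to\infty$ and apply Lemma 3 to $\tilde V$. We find that $d_{i'j'l}(0)\ge d_{ij0}(0)$ implies $\tilde d_{i'j'l}(0)\ge\tilde d_{ij0}(0)$. The converse holds by symmetry. So $H_0$ preserves the pattern. ∎

## 5. Instability

From now on $m\ge4$ is even, $v_0$ is synchronized, and $V$ is transversal. In particular $k\ge4$.

We perturb families by replacing $P$ with $P\circ G_\lambda$, where $G_\lambda$ is a diffeomorphism supported inside $I$. If $G$ is $C^\infty$-close to the identity in $(x,\lambda)$, this change is realized by a $C^\infty$-small perturbation in a flow box next to the section. All our perturbations will keep the form (3) with the same $c$.

### 5.1. An invariant

For such a family, define three subsets of the base:

- $Z$ is the set of parameters with at least two saddle connections.
- $Q$ is the set of parameters with exactly $n_0+2$ cycles, two of them semistable. Equivalently, $p_c$ has exactly two real roots, both of even multiplicity.
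- $T$ is the interior of $\overline Z\cap Q$ relative to $Q$.

Every weak equivalence preserves $Z$, $Q$ and $T$. It also preserves $N$. Indeed, $N$ consists of the parameters with $n_0+1$ cycles that are limits of parameters with $n_0+m$ cycles.

**Lemma 9.** *Let $\lambda'\in N$.*

1. *If the field at $\lambda'$ is not synchronized, then $\lambda'\notin\overline Z$.*
2. *If it is synchronized and the germ at $\lambda'$ is transversal, then $\lambda'\in\overline Z$.*
3. *If the germ at $\lambda'$ is transversal and exact, then $\lambda'\notin\overline T$.*

*Proof.* Take $\lambda'$ as the origin. Assertion 1 follows from (10).

For assertion 2, take a synchronization $(\xi,\xi')$. Choose arbitrarily small $\nu_\pm$ with $\pm\ell(\nu_\pm)>0$, and put $y_\pm=(0,\dots,0,\nu_\pm)$. Shift $n,n'$ by a large integer. Over $y_\pm$ the two sheets have $c\to0$ as the shift grows. By Lemma 3 they are eventually in opposite orders over $y_+$ and $y_-$. So they meet over the segment joining these points.

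For assertion 3, formula (11) shows that near $0$ the set $\overline Z$ lies in the finite union of the hypersurfaces $\{\ell=0\}$. Each has $\partial_\nu\ell\ne0$. Membership in $Q$ depends only on $c$, so this union has empty interior in $Q$. ∎

### 5.2. Perturbations that empty $T$

**Lemma 10.** *Let $O$ be a small ball around $0$. Arbitrarily close to $V$ there is a family $W^0$ whose germ at every point of $N\cap O$ is transversal and embedded.*

*Proof.* Let $\chi$ be a bump function equal to $1$ near $0$. Over a neighbourhood of $\overline O$, replace $e$ in (4) by $(1-\chi(f/\delta))e$, and cut this change off further away in $\lambda$.

Every power of $f$ divides $e$, so $\chi(f/\delta)e\to0$ in $C^\infty$ as $\delta\to0$. The new displacement is $X$ times a positive smooth function, so $c$ is unchanged. The new Poincaré map equals $\Phi^1$ near $\{0\}\times(N\cap O)$. Transversality follows from Lemma 8. ∎

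### 5.3. Perturbations that prescribe $T$

**Lemma 11.** *Let $\lambda'\in N\cap O$ be a synchronized point of $W^0$, and let $p\ge1$ be an integer. Arbitrarily near $\lambda'$ there is an open ball $B_*$, with closure disjoint from $N$, that has the following property. After a suitable arbitrarily small perturbation, the set $T\cap B_*$ has exactly $p$ components, and its closure is a connected compact subset of $B_*$. The corresponding $G$ has compact support in $\{(x,\lambda):\lambda\in B_*,\ p_c(x)\ne0\}$.*

*Proof.* We work near $\lambda'$, where $P=\Phi^1$ on $[a_1,b_M]$ and where (9) and (11) hold.

*Step 1: choice of the ball.* Fix a synchronization $\ell=d_\xi-d_{\xi'}$ at $\lambda'$, with $\xi=(i,j,n)$ and $\xi'=(i',j',n')$. Using the coordinates $(c,\sigma,\nu')$ centred at $\lambda'$, choose $\lambda_*$ near $\lambda'$ with
$$p_c=(x^2-s^2)^2(x^2+s^2)^{m/2-2},\quad s>0,\qquad\ell(\lambda_*)=0.$$
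We also require all other synchronization functions to be nonzero at $\lambda_*$. This is possible because they are linear functions of $\sigma$ not proportional to $\ell$. On a small ball $B_*$ around $\lambda_*$, all differences of the $d$'s with distinct indices, other than $\pm\ell$, are bounded away from zero.

Let $\mu_\pm(c)$ be the local minimum values of $p_c$ near $\pm s$. Their differentials at $\lambda_*$ are $\sum_l(\pm s)^l\,dc_l$, which are independent. So, shrinking $B_*$, we have smooth coordinates
$$(\mu_-,\mu_+,\ell,z),\quad z\in\mathbb R^{k-3},\qquad\text{with}\quad Q\cap B_*=\{\mu_-=\mu_+=0\}.$$

*Step 2: the perturbation.* At $\lambda_*$, the time coordinate $t=\int_0^xdx/X$ maps $(-s,s)$ onto $\mathbb R$. Shrinking $B_*$ again, we may use $t$ as a smooth coordinate on $\{|t|\le2\}$ for all $\lambda\in B_*$.

Take a bump function $0\le\psi\le1$ with $\psi(0)=1$, supported in a very short interval. Its length should be less than the distances between the points $\alpha_1(\lambda),\dots,\alpha_K(\lambda)$ on $\mathbb R/\mathbb Z$. Let $\Psi$ be the $1$-periodic extension of $\psi$. For a small smooth $\rho\ge0$ with compact support in $B_*$, define
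$$G_\lambda:\ t\mapsto t+\rho(\lambda)\psi(t).$$
The inequalities (9) persist, so the perturbed family still has the sheets of Lemma 4.

For $\lambda\in D\cap B_*$, put $\theta(\lambda)=\int_{-R}^0dx/X$. Before it meets the support of $\psi$, the orbit of $a_i$ has $t\equiv\alpha_i-\theta\pmod1$. It meets that support at most once. So the equation for the connection $\xi$ becomes
$$d_\xi+\rho\,\Psi(\alpha_i-\theta)=\tau,\tag{13}$$
and likewise for every other index.

For small $\rho$, two equations (13) can hold together only for our pair $\xi,\xi'$, up to a common shift of $n,n'$. On the sheet $\xi$, the second connection occurs exactly at the zeros of
$$F=\ell+\rho\,\bigl(\Psi(\alpha_i-\theta)-\Psi(\alpha_{i'}-\theta)\bigr).$$
In particular,
$$\overline Z\cap B_*\subset\{|\ell|\le\rho\}.\tag{14}$$

*Step 3: a reverse inclusion.* We claim that
$$Q\cap B_*\cap\{|\ell|<\rho\}\subset\overline Z.\tag{15}$$
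Let $\lambda_1$ belong to the left side, and write $\lambda_1=(0,y_1)$ in the chart $(\mu,y)$. Let $U\subset B_*$ be any neighbourhood of $\lambda_1$ on which $|\ell|<\rho$. Choose a small ball $Y_1$ around $y_1$. For large $n$, the part $\Gamma_n$ of the sheet $(i,j,n)$ over $Y_1$ is connected and lies in $U$.

There is $y_2\in Y_1$ such that $\mu_+=0<\mu_-$ at $(0,y_2)$. At this parameter $X$ has no zero on $[-R,0]$, whereas at $\lambda_1$ it has a double zero there. So, as $n\to\infty$, the value of $\theta$ on $\Gamma_n$ stays bounded over $y_2$ and tends to infinity over $y_1$.

Hence, for large $n$, each of $\alpha_i-\theta$ and $\alpha_{i'}-\theta$ takes an integer value somewhere on $\Gamma_n$. Where the first is an integer, $F=\ell+\rho>0$. Where the second is, $F=\ell-\rho<0$. So $F$ vanishes somewhere on $\Gamma_n$, and $Z$ meets $U$. This proves (15).

*Step 4: choice of $\rho$.* Take
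$$\rho=\varepsilon\,\rho_0(z)\,\zeta(\mu_-,\mu_+,\ell).$$
Here $0\le\zeta\le1$ is a cutoff equal to $1$ near $0$. The function $\rho_0\ge0$ is smooth, and $\{\rho_0>0\}$ is a chain of $p$ small disjoint open balls in $\mathbb R^{k-3}$, each touching the next. For small $\varepsilon>0$, (14) and (15) give
$$T\cap B_*=\{\mu_-=\mu_+=0,\ |\ell|<\varepsilon\rho_0(z)\}.$$
This set has $p$ components and connected compact closure in $B_*$. ∎

We may apply Lemma 11 simultaneously in a sequence of disjoint balls approaching $N$. Choose the amplitudes $\varepsilon$ to decrease so fast that the changes of $G$, and the changes of $P$ divided by $p_c$, are summable in every $C^s$ norm. The resulting family is smooth, is as close to $W^0$ as we wish, and satisfies (3) with the same $c$. It coincides with $W^0$ outside the balls. In particular, its phases on $N$ are those of $W^0$.

### 5.4. Completion of the proofs

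**Proof of instability in Theorem A.** Fix a small ball $O$ and take $W^0$ from Lemma 10. Let $\Sigma\subset N\cap O$ be its set of synchronized points. Apply Lemma 11 in a sequence of disjoint balls that approach $N$ and accumulate at every point of $\Sigma$. Call the result $W^1$. Then $\Sigma\subset\overline{T(W^1)}$. Both families can be taken arbitrarily close to $V$.

Suppose $(V,0)$ is stable. Then it is weakly equivalent to germs $(W^0,\lambda^0)$ and $(W^1,\lambda^1)$ with $\lambda^0,\lambda^1\in O$. By Lemma 9, $0\in N\cap\overline{Z(V)}$. So each $\lambda^i$ belongs to $N\cap\overline{Z(W^i)}$.

By Lemmas 5 and 9, $\lambda^0\notin\overline{T(W^0)}$. Hence $0\notin\overline{T(V)}$. On the other hand, Lemma 9 gives $\lambda^1\in\Sigma$, so $\lambda^1\in\overline{T(W^1)}$. Hence $0\in\overline{T(V)}$, a contradiction. ∎

**Proof of Theorem C.** Let $V\in\mathcal G$. Take $W^0$ from Lemma 10 and the point $\lambda_{W^0}$ from Lemma 8. Move this point to $0$ by a diffeomorphism of the base close to the identity. This shows that embedded germs are dense in $\mathcal G$. By Lemma 5 and Proposition 7, they all lie in one tracked class. This proves assertion 2.

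For assertion 1, start from such an embedded family. Choose disjoint balls $B_p$, $p\ge1$, converging to $0$, as in Lemma 11. For an infinite set $S\subset\mathbb N$, perturb in each $B_p$ with $p\in S$ so as to create $p$ components. Call the resulting family $W^S$. It belongs to $\mathcal G$ and can be taken in any prescribed neighbourhood of the embedded family.

Near $0$, the set $T(W^S)$ is empty outside these balls, by Lemma 9. So the components of $\overline T\setminus\{0\}$ near $0$ form a sequence of compact sets converging to $0$, one for each large $p\in S$. The one indexed by $p$ contains exactly $p$ components of $T$.

A weak equivalence between $(W^S,0)$ and $(W^{S'},0)$ matches all but finitely many of these compact sets and preserves their numbers of components of $T$. Hence $S$ and $S'$ differ by a finite set. There are continuum many infinite subsets of $\mathbb N$ modulo finite sets. ∎

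**Proof of Corollary D.** On an annulus take the field $\dot\vartheta=1$, $\dot x=x^4$. Along the entrance boundary, attach a disc containing two sources and a saddle, with both unstable separatrices leaving the disc. Along the exit boundary, attach a time-reversed copy of this disc. Choose the gluing so that
$$(\alpha_1,\alpha_2)=(\beta_1,\beta_2)=(0,\tfrac13).$$
The resulting field lies in $\mathcal L_4$. Its only synchronization is $d_{110}=d_{220}$, so $r=1$.

Let $V$ be a transversal four-parameter unfolding over a small ball contained in $O_0$, and let $\mathcal U$ be a small neighbourhood of $V$. In every family of $\mathcal U$, all singular points are hyperbolic and all saddle connections run from $\Delta^-$ to $\Delta^+$. So there are no polycycles.

By Lemmas 8 and 9, for $W\in\mathcal U$ the point $\lambda_W$ is the only interior point of the base in $N\cap\overline Z$. A weak equivalence between two families of $\mathcal U$ over the whole base therefore induces an equivalence of their germs at these points. By Theorem C, applied with origin $\lambda_W$, every neighbourhood of $W$ contains continuum many pairwise inequivalent families. ∎
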